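\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}_M}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Norm}{\operatorname{Norm}}

\title{The Lebesgue--Nagell equation for odd powers of $17$ and $89$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the equation
\[ x^2-q^{2k+1}=y^n, \qquad q\nmid x, \quad 2\mid y, \quad k\ge 0, \quad n\ge 3, \]
for $q=17$ and $q=89$, the two primes below $100$ left open by Bennett, Michaud-Jacobs and Siksek. We use the geometry of numbers to pass from three logarithms to two, and then estimate an explicit interpolation determinant at the real places and at $q$ simultaneously. For an arbitrary odd prime $q$, and $|y|>1$ of either parity, the same argument bounds a prime exponent $n$ by $O(\sqrt q\log q)$.
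\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an odd prime. The equation
\begin{equation}\label{gen}
x^2-q^{2k+1}=y^n, \qquad \gcd(x,y)=1, \quad k\ge0, \quad n\ge3,
\end{equation}
in integers $x,y,k,n$, is one of the cases of the \emph{Lebesgue--Nagell equation} that primitive divisor arguments do not settle. Our main concern is with even $y$, that is, with
\begin{equation}\label{even}
x^2-q^{2k+1}=y^n, \qquad \gcd(x,y)=1, \quad 2\mid y, \quad k\ge0, \quad n\ge3.
\end{equation}
This forces $q\equiv1\pmod 8$, so the relevant primes below $100$ are $17,41,73,89$ and $97$.

Bennett and Siksek \cite[Theorem~3]{BS} treated equation (\ref{even}) for $q=73$. Bennett, Michaud-Jacobs and Siksek \cite[Theorem~1]{BMS} then solved it for $q=41$ and $q=97$ by means of a Frey--Hellegouarch $\Q$-curve. For $q=17$ and $q=89$, both of their Frey--Hellegouarch curves are obstructed by the identities
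\[ 23^2-17=2^9 \qquad\text{and}\qquad 91^2-89=2^{13}. \]
For these two primes, the solutions with prime exponent $n<1000$ are known, but the upper bound for $n$ coming from linear forms in logarithms is larger than $10^{10}$ \cite[Section~2]{BMS}. We close this gap.

\begin{mainthm}\label{thm1}
Let $q\in\{17,89\}$. The solutions $(q,x,y,k,n)$ of equation (\ref{even}) with $x\ge0$ are
\begin{gather*}
(17,3,-2,0,3),\ (17,5,2,0,3),\ (17,7,2,0,5),\ (17,9,4,0,3),\\
(17,9,\pm2,0,6),\ (17,23,8,0,3),\ (17,23,2,0,9),\ (17,71,2,1,7),\\
(17,375,52,0,3),\ (17,378661,5234,0,3),\ (89,5,-4,0,3),\\
(89,9,-2,0,3),\ (89,11,2,0,5),\ (89,33,10,0,3),\ (89,91,2,0,13).
\end{gather*}
\end{mainthm}

To our knowledge this is new even for $k=0$; an earlier claim for $q=89$ and $k=0$ has a gap, as noted in \cite[Section~1]{BMS}. Theorem \ref{thm1} completes the resolution of equation (\ref{even}) for all primes $q<100$, and has the following consequence.

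\begin{maincor}\label{cor2}
If $q<100$, then every solution of equation (\ref{even}) has $n\le13$. The solutions with $n\ge7$ correspond to the identities
\begin{gather*}
71^2-17^3=13^2-41=15^2-97=2^7,\\
23^2-17=2^9 \quad\text{and}\quad 91^2-89=2^{13}.
\end{gather*}
\end{maincor}

Our method applies to every $q$, and to both parities of $y$.

\begin{mainthm}\label{thm3}
Let $q$ be an odd prime, let $h$ and $R$ be the class number and regulator of $\Q(\sqrt q)$, and let $f\ge0$ be the least integer with $q^{2f+1}>1000$. If equation (\ref{gen}) has a solution with $|y|>1$ and $n$ prime, then
\[ n<300\,q^fhR. \]
If moreover $q\in\{3,5,17,37\}$, then $n<1000$.
\end{mainthm}

For $q>1000$ the bound is $300hR$, which is $O(\sqrt q\log q)$ by the class number formula. For odd $y$, this may be compared with the bound $4.5\cdot10^6q^2\log^2q$ of Bugeaud \cite{Bu}. The primes $3,5,17,37$ are those below $100$ for which (\ref{gen}) has a solution with $y=\pm1$. We do not solve (\ref{gen}) for these primes when $y$ is odd, since the exponents $7\le n<1000$ remain.

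The proofs use Laurent's method of interpolation determinants \cite{La,LMN}, whose $p$-adic form is due to Bugeaud and Laurent \cite{BL}. The closest earlier work is that of Lombardo \cite{Lo}, who solved $x^2-D=y^n$ for $D\in\{2,3,5\}$ and odd primes $n$ by refining this method. Like him, we exploit the fact that the linear form is small under both real embeddings. His setting corresponds to $k=0$ and $y$ odd, where only two logarithms occur, whereas even $y$ leads to three. The idea of reducing to two logarithms by the box principle goes back to Bombieri \cite{Bo}; see also Bilu and Bugeaud \cite{BB}. Our small constants come from a determinant with only two blocks of rows and equally spaced nodes, which has an exact binomial majorant.

The paper is organised as follows. In Section 2, we recall what is known for small exponents and factor the equation. In Section 3, we construct the determinant and show that it is non-zero. In Section 4, we bound it from above and below. In Section 5, we choose the parameters and prove the results above. Apart from the quoted results, the numerical work needs only a pocket calculator.

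\section{Small Exponents and a Factorisation}

The exponents $3$, $4$ and $5$ in equation (\ref{gen}) are treated for all $q<100$ in \cite{BS}. For $q\in\{17,89\}$, the prime exponents $7\le n<1000$ in equation (\ref{even}) are treated in \cite[Lemma~2.1]{BMS}. Together, these results give the following.

\begin{lemma}[\cite{BMS,BS}]\label{small}
Let $q\in\{17,89\}$. Every solution of equation (\ref{even}) with $x\ge0$, and with $n$ equal to $4$ or to an odd prime less than $1000$, is listed in Theorem \ref{thm1}.
\end{lemma}

Now let $q$ be any odd prime. Write $M=\Q(\sqrt q)\subset\R$, with ring of integers $\OO$, class number $h$, fundamental unit $\delta>1$ and regulator $R=\log\delta$. A bar denotes Galois conjugation, and $\fq=\sqrt q\,\OO$. Until the proofs of the main theorems, we fix a solution of (\ref{gen}) such that
\begin{equation}\label{hyp}
|y|>1, \qquad n \text{ is prime}, \qquad n>\max\{1000,\ h,\ 435+15\log q\}.
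\end{equation}
In particular, $n\ge1009$.

\begin{lemma}\label{ylarge}
The integer $y$ has an odd prime factor. If $q=89$ and $y$ is even, then $|y|\ge1894$.
\end{lemma}

\begin{proof}
Suppose that $|y|$ is a power of $2$. Then $x^2\pm2^r=q^{2k+1}$ with $x$ odd and $r\ge n$. If $x^2\pm2^r$ is a perfect power with odd exponent at least $3$, then $r\le9$; see \cite[Theorem~1]{BS} for the plus sign and \cite{Iv,Si} for the minus sign. So $k=0$. With the plus sign we have $2^r<q$. With the minus sign, a theorem of Beukers \cite{Be} gives $r<435+10\log q/\log2$. Both contradict (\ref{hyp}).

For the second claim we argue as in \cite{BuMiSi}. Let $\ell$ be an odd prime dividing $y$. By \cite[Section~2]{BMS}, there are elliptic curves $G$ and $F$ over $\Q$, of conductors $89\operatorname{Rad}(y)$ and $178$, with isomorphic mod $n$ representations. At $\ell$, the curve $G$ has multiplicative reduction and $F$ has good reduction. Hence either $\ell=n$ or $n\mid \ell+1\pm a_\ell(F)$. By the Hasse bound, $(\sqrt\ell+1)^2\ge n\ge1009$. Thus $\ell\ge947$ and $|y|\ge2\ell\ge1894$.
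\end{proof}

Put
\[
A=\begin{cases}(x+q^k\sqrt q)/2&\text{if $y$ is even},\\ x+q^k\sqrt q&\text{if $y$ is odd},\end{cases}
\qquad t=A/\overline A, \qquad \Lambda=\log|t|.
\]
The trace and norm of $A$ are $x$ and $y^n/4$ in the first case, and $2x$ and $y^n$ in the second. They are coprime integers, so $A$ and $\overline A$ are coprime elements of $\OO$, neither divisible by $\fq$. We also put
\[
\lambda=\tfrac12\log|A\overline A|, \qquad U_q=(k+\tfrac12)\log q, \qquad U_\infty=\max\{0,\lambda-U_q\},
\]
and
\[ U=U_q+U_\infty=\max\{\lambda,U_q\}, \qquad s=U_q/U\in(0,1]. \]
The numbers $U_q$ and $U_\infty$ measure how close $t$ is to $1$ at $\fq$ and at the real places.

\begin{lemma}\label{tprops}
The following hold.
\begin{enumerate}
\item $\sum_\fp|\ord_\fp(t)|\log\Norm(\fp)=4\lambda$ and $\ord_\fq(t-1)\log q=2U_q$.
\item If $U_\infty>0$, then $t>0$ and $|\Lambda|\le2e^{-U_\infty}$.
\item If $U_\infty=0$, then $|\Lambda|\le2(U-\lambda+1)$.
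\item $U>550$. If $q=89$ and $y$ is even, then $U>3800$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the coprimality of $A$ and $\overline A$ and from $t-1=(A-\overline A)/\overline A$. Since $|A-\overline A|\le2e^{U_q}$, we have
\[ \sinh(|\Lambda|/2)=\frac{\bigl||A|-|\overline A|\bigr|}{2e^\lambda}\le e^{U_q-\lambda}. \]
This gives the inequality in (2). If $t<0$, then $|A-\overline A|=|A|+|\overline A|\ge2e^\lambda$, and so $U_\infty=0$. In the situation of (3), the display gives $e^{|\Lambda|/2}\le(1+\sqrt2)e^{U-\lambda}$, which suffices. Finally, Lemma \ref{ylarge} gives $\lambda\ge\frac{1009}2\log3>550$ in general, and $\lambda\ge\frac{1009}2\log1894-\log2>3800$ when $q=89$ and $y$ is even.
\end{proof}

\section{Constructing an Interpolation Determinant}

In this section we fix $\theta\in M$ with $\theta\overline\theta=1$, such that $\theta$ and $t$ are multiplicatively independent. We also fix $\omega\in\R$ and an integer $N\ge10$, and write $K=N/2$.

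For $\phi\in\R$ and $0\le i<N$, let $j_i$ be the integer for which
\[ \tau_i=j_i-i\omega-\phi\in[-\tfrac12,\tfrac12). \]
The mean of each $|\tau_i|$ over $\phi\in[0,1]$ is $1/4$. We may therefore fix $\phi$ with
\begin{equation}\label{tau}
\sum_{i=0}^{N-1}|\tau_i|\le K/2.
\end{equation}
Put $Y_i=\theta^it^{j_i}$, so that $\overline{Y_i}=1/Y_i$.

Given an integer $m$ with $1\le m\le K$, put $m'=N-m$. Let
\[ \Phi=\Phi_m\in\Z[X,Z_0,\dots,Z_{N-1}] \]
be the determinant of the $N\times N$ matrix, with columns indexed by $0\le i<N$, whose rows are
\[
\left(\tbinom il X^iZ_i\right)_i \quad (0\le l<m) \qquad\text{and}\qquad \left(\tbinom il\right)_i \quad (0\le l<m').
\]
For $S\subset\{0,\dots,N-1\}$, write $\Sigma S$ for the sum of its elements, and $V(S)$ for the determinant of $\bigl(\binom il\bigr)$ with $0\le l<|S|$ and $i\in S$. By Vandermonde's formula, $V(S)$ is a positive integer, equal to $1$ if $S$ consists of consecutive integers. Put $C_S=V(S)V(S^c)$. Laplace expansion gives
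\begin{equation}\label{laplace}
\Phi=\pm\sum_{|S|=m}(-1)^{\Sigma S}C_SX^{\Sigma S}\prod_{i\in S}Z_i.
\end{equation}
Define a non-increasing sequence by $\mu_\nu=(m-\nu)(m'-\nu)$ for $0\le\nu\le m$, and $\mu_\nu=0$ for $\nu>m$. Finally, put $I_S=\Sigma S-m(N-1)/2$.

\begin{lemma}\label{structure}
Let $\mathfrak z$ be the ideal $(Z_0-1,\dots,Z_{N-1}-1)$ of $\Z[X,Z_0,\dots,Z_{N-1}]$.
\begin{enumerate}
\item We have $\Phi\in\sum_{\nu=0}^m(X-1)^{\mu_\nu}\mathfrak z^\nu$.
\item We have $|I_S|\le mm'/2$ whenever $|S|=m$, and for real $u$,
\[ \sum_{|S|=m}C_Se^{uI_S}=\bigl(2\cosh(u/2)\bigr)^{mm'}\le\bigl(2e^{u^2/8}\bigr)^{mm'}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
In each of the first $m$ rows, write $Z_i=(Z_i-1)+1$, and expand by multilinearity. Consider a term in which $Z_i-1$ is chosen in exactly $\nu$ rows. In the other $m-\nu$ of these rows, substitute
\[ \binom ilX^i=X^l\sum_{r=l}^{N-1}\binom rl(X-1)^{r-l}\binom ir \]
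and expand again. A resulting determinant vanishes unless the $m-\nu$ chosen values of $r$ are distinct and at least $m'$. The corresponding values of $l$ are distinct and at most $m-1$. Hence the total exponent of $X-1$ is at least
\[ \sum_{j=0}^{m-\nu-1}\bigl((m'+j)-(\nu+j)\bigr)=\mu_\nu. \]
This proves (1).

The sum $\Sigma S$ lies between $\binom m2$ and $\binom m2+mm'$, and the midpoint of this range is $m(N-1)/2$. The least value occurs only for $S=\{0,\dots,m-1\}$, where $C_S=1$. By (1), the polynomial $\Phi(X,1,\dots,1)$ is divisible by $(X-1)^{mm'}$. Comparing degrees, we find that
\[ \sum_{|S|=m}C_S(-X)^{\Sigma S}=(-X)^{\binom m2}(1-X)^{mm'}. \]
Setting $X=-e^u$ gives (2).
\end{proof}

We do not know that the determinant is non-zero for a prescribed $m$, but a suitable $m$ can be found close to $K$. The translation argument below follows the idea of the zero lemma in \cite{LMN}.

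\begin{lemma}\label{nonzero}
There is an integer $m$ with $1\le m\le K$ and $(K-m)^2\le\frac32K$ such that
\[ \Delta=\Phi_m(\theta,t^{j_0},\dots,t^{j_{N-1}})\ne0. \]
\end{lemma}

\begin{proof}
Call a non-zero pair $(P,Q)\in M[X]^2$ a \emph{relation} if $P(i)+Q(i)Y_i=0$ for $0\le i<N$. Choose a relation for which $m=\max\{\deg P,\deg Q\}$ is least. Counting dimensions gives $m\le K$. Neither $P$ nor $Q$ is zero, since the other would then have $N$ roots. As $(\overline Q,\overline P)$ is also a relation, we may assume that $\deg Q=m$.

We first bound $m$ from below. By Minkowski's theorem, there is a primitive vector $(g,g')\in\Z^2$ with
\[ |g|+N|g\omega-g'|\le\sqrt{2N}. \]
The integers $gj_i-g'i=g(\tau_i+\phi)+i(g\omega-g')$ lie in an interval of length $\sqrt{2N}$. So the points $(i,j_i)$ lie on at most $\sqrt{2N}+1$ lines parallel to $(g,g')$. They are precisely the integer points of a convex set, so those on any one line are consecutive. Hence there are at least $N-\sqrt{2N}-1$ indices $i$ for which $(i+g,j_i+g')$ is again one of these points. Each such $i$ satisfies $Y_{i+g}=\theta^gt^{g'}Y_i$, and is therefore a root of
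\[ P(X+g)Q(X)-\theta^gt^{g'}P(X)Q(X+g). \]
This polynomial has degree at most $2m$. Its leading terms do not cancel, because $\theta^gt^{g'}\ne1$. Thus $2m\ge N-\sqrt{2N}-1$, that is, $K-m\le\sqrt K+\frac12$. Since $K\ge5$, we obtain $m\ge1$ and $(K-m)^2\le\frac32K$.

Suppose now that $\Delta=0$. A linear dependence among the rows gives a relation $(P_1,Q_1)$ with $\deg P_1<N-m$ and $\deg Q_1<m$. The polynomial $P_1Q-PQ_1$ has degree less than $N$ and vanishes at $0,\dots,N-1$, so $P_1Q=PQ_1$. As $\deg P\le\deg Q$, it follows that $\deg P_1\le\deg Q_1<m$. This contradicts the choice of $m$.
\end{proof}

\section{Upper and Lower Bounds}

Let $f\ge0$ be an integer. We call a pair $(z,v)\in\R^2$ \emph{$f$-admissible} if
\[
z=\log\theta+\omega\Lambda, \qquad v=\frac14\sum_\fp\bigl|\ord_\fp(\theta)+\omega\ord_\fp(t)\bigr|\log\Norm(\fp),
\]
for some $\omega\in\R$ and $\theta\in M$ such that $\theta$ and $t$ are multiplicatively independent and
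\[ \theta\overline\theta=1, \qquad \theta>0, \qquad \ord_\fq(\theta-1)\ge2f+1. \]
One may think of $z$ as the logarithm of $\theta t^\omega$, and of $v$ as the finite part of its height. The next result says that they cannot both be very small.

\begin{proposition}\label{key}
Let $(z,v)$ be $f$-admissible. Let $a,b,c$ be positive real numbers with $b\le(f+\frac12)\log q$ and
\[
\log2+v+\frac{(1+e^{2a})z^2}{16}\le c\le a+b, \qquad 3(a+b)+20c\le U.
\]
Then
\[ \left(1-\frac{3(a+b)}U\right)^2\le4c\left(\frac{(1-s)^2}a+\frac{s^2}b\right). \]
\end{proposition}

\begin{proof}
Put $U^*=U-3(a+b)$ and $K_0=U^*/(4c)\ge5$. Choose $N$ so that $K_0\le K<K_0+\frac12$. Take $m$ and $\Delta$ from Lemma \ref{nonzero}, and write $d=K-m$. For $\nu\le m$ we have $\mu_\nu=(K-\nu)^2-d^2$, and completing the square gives
\begin{equation}\label{square}
\nu u+\rho\mu_\nu\ge Ku-\frac{u^2}{4\rho}-\rho d^2 \qquad (u\ge0,\ \rho>0).
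\end{equation}
This also holds for $\nu>m$, by comparison with $\nu=m$.

For $|S|=m$, put
\[ Y_S=\prod_{i\in S}Y_i, \qquad T_S=\frac12\sum_{i\in S}\tau_i-\frac12\sum_{i\notin S}\tau_i. \]
Then $\Delta=\pm\sum_S(-1)^{\Sigma S}C_SY_S$ by (\ref{laplace}), and $|T_S|\le K/4$ by (\ref{tau}). For every homomorphism $\psi:M^*\to\R$, we have
\begin{equation}\label{psi}
\psi(Y_S)=I_S\bigl(\psi(\theta)+\omega\psi(t)\bigr)+T_S\psi(t)+\beta_1\psi(\theta)+\beta_2\psi(t),
\end{equation}
where $\beta_1=m(N-1)/2$ and $\beta_2=\omega\beta_1+m\phi+\frac12\sum_i\tau_i$ do not depend on $S$ or $\psi$.

We start with the finite primes. Lemma \ref{structure}(1), Lemma \ref{tprops}(1) and (\ref{square}) give
\[ \tfrac12\ord_\fq(\Delta)\log q\ge\min_\nu(\nu U_q+b\mu_\nu)\ge KU_q-\frac{U_q^2}{4b}-bd^2. \]
For $\fp\ne\fq$, equation (\ref{psi}) gives
\begin{multline*}
\ord_\fp(\Delta)\ge-\frac{mm'}2\bigl|\ord_\fp(\theta)+\omega\ord_\fp(t)\bigr|-\frac K4|\ord_\fp(t)|\\
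+\beta_1\ord_\fp(\theta)+\beta_2\ord_\fp(t).
\end{multline*}
Multiply by $\frac12\log\Norm(\fp)$ and sum. The terms in $\beta_1$ and $\beta_2$ sum to zero, since $\theta$ and $t$ have norm $1$ and are units at $\fq$. Therefore
\begin{equation}\label{lower}
\tfrac12\log|\Delta\overline\Delta|\ge KU_q-\frac{U_q^2}{4b}-bd^2-mm'v-\frac{K\lambda}2.
\end{equation}

Next we claim that
\begin{equation}\label{upper}
\tfrac12\log|\Delta\overline\Delta|\le mm'(c-v)+\frac K2(U-\lambda+1)-KU_\infty+\frac{U_\infty^2}{4a}+ad^2.
\end{equation}
By (\ref{psi}) with $\psi=\log|\cdot|$, there is a number $B>0$, independent of $S$, such that
\[ |Y_S|=Be^{zI_S+\Lambda T_S}, \qquad |\overline{Y_S}|=B^{-1}e^{-zI_S-\Lambda T_S}. \]
The triangle inequality and Lemma \ref{structure}(2) now give
\[ \tfrac12\log|\Delta\overline\Delta|\le mm'(\log2+z^2/8)+K|\Lambda|/4. \]
If $U_\infty=0$, then (\ref{upper}) follows from this and Lemma \ref{tprops}(3).

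Suppose instead that $U_\infty>0$. Then $U=\lambda$ and $t>0$, so every $Y_S$ is positive. Hence $|\Delta\overline\Delta|=|H(z,\Lambda)H(-z,-\Lambda)|$, where $H$ is the entire function
\[ H(w,u)=\sum_{|S|=m}(-1)^{\Sigma S}C_Se^{wI_S+uT_S}=\sum_{\nu\ge0}H_\nu(w)u^\nu. \]
Up to sign and the exponential of a linear form, $H(w,u)$ is $\Phi(e^w,e^{u\tau_0},\dots,e^{u\tau_{N-1}})$. By Lemma \ref{structure}(1), the function $H_\nu$ therefore vanishes to order at least $\mu_\nu$ at $0$. By Lemma \ref{structure}(2), for complex $w$,
\[ |H_\nu(w)|\le\frac{(K/4)^\nu}{\nu!}\bigl(2e^{(\operatorname{Re}w)^2/8}\bigr)^{mm'}. \]
Since $2(\operatorname{Re}w)^2=|w|^2+\operatorname{Re}(w^2)$, this can be written as
\[ \bigl|H_\nu(w)e^{-mm'w^2/16}\bigr|\le\frac{(K/4)^\nu}{\nu!}\bigl(2e^{|w|^2/16}\bigr)^{mm'}. \]
The Schwarz lemma on the disc $|w|\le e^a|z|$ yields
\[ |H_\nu(\pm z)|\le\frac{(K/4)^\nu}{\nu!}\bigl(2e^{(1+e^{2a})z^2/16}\bigr)^{mm'}e^{-a\mu_\nu}, \]
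and this is also true if $z=0$. Using $|\Lambda|\le2e^{-U_\infty}$, we obtain
\[ |H(\pm z,\pm\Lambda)|\le e^{mm'(c-v)}\sum_{\nu\ge0}\frac{(K/2)^\nu}{\nu!}e^{-\nu U_\infty-a\mu_\nu}. \]
Together with (\ref{square}), this proves (\ref{upper}).

Finally, we compare (\ref{lower}) and (\ref{upper}). Write $\Omega=U_\infty^2/a+U_q^2/b$. As $mm'=K^2-d^2$, we find that
\[ \frac K2(U-1)\le cK^2+(a+b-c)d^2+\frac\Omega4. \]
Now $d^2\le\frac32K$ and $3c-1\ge c$, so
\[ \frac\Omega4\ge\frac K2(U^*+c)-cK^2=cK_0^2-c(K-K_0)^2+\frac{cK}2\ge cK_0^2. \]
Thus $(U^*)^2\le4c\,\Omega$, and dividing by $U^2$ completes the proof.
\end{proof}

\section{Eliminating Large Exponents}

We now use the $n$-th power in the equation to produce small admissible pairs. Let $f\ge0$ be an integer, and let $D$ be a real number with
\begin{equation}\label{Ddef}
D\ge\frac{2q^fhR\log2}n.
\end{equation}

\begin{lemma}\label{lattice}
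\leavevmode
\begin{enumerate}
\item If $y$ is even, there is a lattice $L\subset\R^2$ of covolume at most $D$ such that $(z,|w|)$ is $f$-admissible for every non-zero $(z,w)\in L$.
\item If $y$ is odd, there is an $f$-admissible pair $(z,0)$ with $|z|\le2D/\log2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in M$ be a unit at $\fq$. If $\xi$ is congruent to a rational integer modulo $\fq^{2f}$, then $\ord_\fq(\xi/\overline\xi-1)\ge2f+1$. The group $(\OO/q^f\OO)^*/(\Z/q^f\Z)^*$ has order $q^f$. Hence the conditions
\begin{equation}\label{cond}
\xi/\overline\xi>0, \qquad \ord_\fq(\xi/\overline\xi-1)\ge2f+1
\end{equation}
define a subgroup of the units at $\fq$ whose index divides $2q^f$.

Suppose that $y$ is even. Then $2$ splits in $M$, and exactly one prime $\fp_0$ above $2$ divides $A$. Since $A\overline A=y^n/4$, the ideal $A\fp_0^2$ is an $n$-th power. Write $\fp_0^h=\gamma\OO$. As $n\nmid h$, there is an integer $r_2$ with $hr_2\equiv-2\pmod n$. Then $A\gamma^{-r_2}\OO$ is the $n$-th power of a fractional ideal, which is principal, again because $n\nmid h$. Thus
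\[ A=\pm\delta^{r_1}\gamma^{r_2}\alpha^n, \qquad n\nmid r_2, \]
where $r_1\in\Z$ and $\alpha\in M$ is a unit at $\fq$. By Lemma \ref{ylarge}, some prime not above $2$ divides $A$. Taking valuations at this prime and then at $\fp_0$ shows that $\delta/\overline\delta$, $\gamma/\overline\gamma$ and $\alpha/\overline\alpha$ are multiplicatively independent.

For $\mathbf e=(e_1,e_2,e_3)\in\Z^3$, put
\[
\xi=\delta^{e_1}\gamma^{e_2}\alpha^{e_3}, \quad \theta=\xi/\overline\xi, \quad \omega=-\frac{e_3}n, \quad u_i=e_i-\frac{r_ie_3}n \quad(i=1,2).
\]
If $(u_1,u_2)\ne(0,0)$, then $\mathbf e$ is not proportional to $(r_1,r_2,n)$, so $\theta$ and $t$ are multiplicatively independent. We have
\[ \theta^nt^{-e_3}=(\delta/\overline\delta)^{nu_1}(\gamma/\overline\gamma)^{nu_2}. \]
If $\xi$ also satisfies (\ref{cond}), then $\theta$ and $\omega$ give the $f$-admissible pair $(z,|w|)$, where
\[ z=2Ru_1+u_2\log|\gamma/\overline\gamma|, \qquad w=\tfrac12u_2h\log2. \]
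As $\mathbf e$ runs over $\Z^3$, the points $(u_1,u_2)$ form a lattice of covolume $1/n$, because $n\nmid r_2$. So the points $(z,w)$ form a lattice of covolume $hR\log2/n$. Imposing (\ref{cond}) leaves a sublattice $L$ of index at most $2q^f$. This proves (1).

Suppose that $y$ is odd. Then similarly $A=\pm\delta^r\alpha^n$ with $\alpha\in\OO$, and $\delta/\overline\delta$ and $\alpha/\overline\alpha$ are multiplicatively independent. We claim that $n\nmid r$. Otherwise we may take $A=\alpha^n$. As $\alpha$ and $\overline\alpha$ are coprime non-units, they form a Lucas pair. The corresponding sequence $\ell_j=(\alpha^j-\overline\alpha^j)/(\alpha-\overline\alpha)$ satisfies $\ell_n\mid2q^k$. But $q\mid(\alpha-\overline\alpha)^2$, and $2\mid\ell_2\ell_3$ because $\alpha\overline\alpha$ is odd. So $\ell_n$ has no primitive divisor, which is impossible for $n>30$ by \cite{BHV}.

We can therefore choose integers $e_1,e_3$ with $ne_1-re_3=1$. Put
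\[ \xi=(\delta^{e_1}\alpha^{e_3})^{2q^f}, \qquad \theta=\xi/\overline\xi, \qquad \omega=-2q^fe_3/n. \]
Then (\ref{cond}) holds, $\theta$ and $t$ are multiplicatively independent, and $\theta^nt^{n\omega}=(\delta/\overline\delta)^{2q^f}$. So $(4q^fR/n,0)$ is $f$-admissible, which proves (2).
\end{proof}

\begin{proposition}\label{crit}
Let $a,b,W$ be positive real numbers with $2\le a+b\le8$ and
\[ b\le(f+\tfrac12)\log q, \qquad \tfrac9{64}(1+e^{2a})D^2\le W^3\le1. \]
If $y$ is odd, suppose also that $W\le\frac12$. Then $\Psi(s)\ge E$, where
\[ \Psi(s)=4(W+\log2)\left(\frac{(1-s)^2}a+\frac{s^2}b\right), \qquad E=\left(1-\frac{3(a+b)}{550}\right)^2. \]
\end{proposition}

\begin{proof}
Put $\kappa=(1+e^{2a})/16$, so that $\frac94\kappa D^2\le W^3$. By Proposition \ref{key} with $c=W+\log2$, and the bound $U>550$, it is enough to find an $f$-admissible pair with $v+\kappa z^2\le W$.

The compact, convex, symmetric region $|w|+\kappa z^2\le W$ has area $\frac83W^{3/2}\kappa^{-1/2}\ge4D$. If $y$ is even, Minkowski's theorem and Lemma \ref{lattice}(1) therefore give the required pair. If $y$ is odd, the pair in Lemma \ref{lattice}(2) satisfies $\kappa z^2\le16W^3/(9\log^22)\le W$.
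\end{proof}

Table \ref{tab} lists six choices of parameters, each satisfying $\frac9{64}(1+e^{2a})D^2\le W^3$. The function $\Psi$ is convex, so the stated upper bound on each interval is checked by evaluating $\Psi$ at the two endpoints. In every row, $\Psi<E$ on the interval. A row therefore shows that $s$ lies outside its interval, provided that there is an $f$ satisfying (\ref{Ddef}) and $b\le(f+\frac12)\log q$. Rows 1--4 will be used for both parities of $y$, and rows 5 and 6 only for even $y$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
row & $D$ & $a$ & $b$ & $W$ & interval & $\Psi<$ & $E>$\\ \hline
1 & $0.0055$ & $4.2$ & $1.41$ & $0.267$ & $[0,\,0.5]$ & $0.915$ & $0.939$\\ \hline
2 & $0.0055$ & $1.6$ & $3.45$ & $0.048$ & $[0.5,\,1]$ & $0.860$ & $0.945$\\ \hline
3 & $0.049$ & $1.3$ & $3.84$ & $0.170$ & $[0.5,\,1]$ & $0.900$ & $0.944$\\ \hline
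4 & $0.127$ & $1.6$ & $5.40$ & $0.387$ & $[0.5,\,1]$ & $0.876$ & $0.925$\\ \hline
5 & $0.0095$ & $1.6$ & $2.24$ & $0.069$ & $[0.4,\,0.8]$ & $0.948$ & $0.958$\\ \hline
6 & $0.845$ & $0.7$ & $6.73$ & $0.798$ & $[0.8,\,1]$ & $0.909$ & $0.920$\\ \hline
\end{tabular}
\vskip2ex
\caption{Parameters for Proposition \ref{crit}.}\label{tab}
\end{table}

For the five primes in Table \ref{units} we have $h=1$, so (\ref{hyp}) holds whenever $|y|>1$ and $n>1000$ is prime. Condition (\ref{Ddef}) then holds if $D$ is at least $q^f$ times the entry in the last column.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$q$ & $\delta$ & $\frac12\log q>$ & $(2R\log2)/1009<$\\ \hline
$3$ & $2+\sqrt3$ & $0.549$ & $0.001810$\\ \hline
$5$ & $(1+\sqrt5)/2$ & $0.804$ & $0.000662$\\ \hline
$17$ & $4+\sqrt{17}$ & $1.416$ & $0.002879$\\ \hline
$37$ & $6+\sqrt{37}$ & $1.805$ & $0.003424$\\ \hline
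$89$ & $500+53\sqrt{89}$ & $2.244$ & $0.009491$\\ \hline
\end{tabular}
\vskip2ex
\caption{Data for the fields $\Q(\sqrt q)$.}\label{units}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $f$ be as in the theorem, and suppose that $n\ge300q^fhR$. If $q<1000$, then $q^f>10$ and $R>0.48$, so $n>1440h$. If $q>1000$, then $\delta>\sqrt{q-4}$, so $n>150h\log(q-4)$. In both cases (\ref{hyp}) holds. Moreover, (\ref{Ddef}) holds with $D=0.0055$, and $(f+\frac12)\log q>\frac12\log1000>3.45$. Rows 1 and 2 of Table \ref{tab} now exclude every $s\in[0,1]$, a contradiction.

Next, let $q\in\{3,5,17,37\}$ and suppose that $n>1000$. Row 1 excludes $s\le0.5$, on taking $f=1,1,0,0$ for $q=3,5,17,37$ respectively. Row 3 excludes $s\ge0.5$ for $q=3,5,17$, on taking $f=3,2,1$ respectively. Row 4 does the same for $q=37$, with $f=1$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
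We first show that (\ref{even}) has no solution with prime exponent $n>1000$. For $q=17$ this is part of Theorem \ref{thm3}, so let $q=89$. Row 5 with $f=0$ and row 6 with $f=1$ show that $s<0.4$.

For this last range we use a rhombus, together with the stronger bound $U>3800$. Take $f=0$ and $D=0.0095$. The region $|z|/0.038+2|w|\le1$ has area $4D$. By Minkowski's theorem and Lemma \ref{lattice}(1), there is a $0$-admissible pair $(z,v)$ with
\[ 0\le v\le\tfrac12, \qquad |z|\le0.038(1-2v). \]
Put
\[ \sigma=3.297+4.05v, \qquad a=(1-s)\sigma, \qquad b=s\sigma, \qquad c=0.8183+v. \]
The inequality $u\le e^{u-1}$, with $u=2.025(1-2v)$, gives
\[ |z|e^a\le|z|e^\sigma\le\frac{0.038}{2.025}\,e^{4.322}<1.414<\sqrt2. \]
Hence
\[ \log2+v+\frac{(1+e^{2a})z^2}{16}\le\log2+v+\frac{0.038^2+2}{16}<c. \]
We also have $b\le0.4\cdot5.322<\frac12\log89$, $c<\sigma$ and $3\sigma+20c<U$. So Proposition \ref{key} applies, and gives $(1-3\sigma/U)^2\le4c/\sigma$. It follows that $\sigma-6\sigma^2/3800\le4c$, that is,
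\[ 0.0238+0.05v\le\frac{6\,(3.297+4.05v)^2}{3800}. \]
At $v=0$ the left-hand side is $0.0238$ and the right-hand side is less than $0.018$. At $v=\frac12$ the left-hand side is $0.0488$ and the right-hand side is less than $0.045$. The right-hand side is convex in $v$, so the inequality fails throughout $[0,\frac12]$. This is the required contradiction.

Now take any solution of (\ref{even}) with $q\in\{17,89\}$ and $x\ge0$. The exponent $n$ has a divisor $n_0$ which is $4$ or an odd prime, and $(x,y^{n/n_0},k,n_0)$ is also a solution. We have just shown that $n_0<1000$. By Lemma \ref{small}, the triple $(q,x,k)$ occurs in the list in Theorem \ref{thm1}. Writing each resulting value of $x^2-q^{2k+1}$ as $y^n$ with $n\ge3$, in all possible ways, gives exactly that list.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We have $q\in\{17,41,73,89,97\}$. For $q=73$, every solution has $n\le4$ by \cite[Theorem~3]{BS}. For $q=41$ and $q=97$, the only solutions with $n\ge7$ come from $13^2-41=15^2-97=2^7$, by \cite[Theorem~1]{BMS}. Theorem \ref{thm1} covers the other two primes.
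\end{proof}

\end{document}
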